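\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\corr}{S\stackrel{\Pi}{\longleftarrow}X\stackrel{\Phi}{\longrightarrow}A}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
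\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{A linear bound for CM points in groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buium and Poonen showed that a correspondence between a modular curve and an elliptic curve carries only finitely many CM points into the $\epsilon$-fattening of a subgroup of finite rank $r$, provided that $\epsilon$ is small. We prove that the number of these points is $O(r+e^{O(\epsilon)})$, for all $\epsilon$ and uniformly in the subgroup, unless the correspondence comes from a morphism defined on a modular curve. Both terms are optimal, and for every excluded correspondence a bound linear in $r$ is false. The main step is a Hilbert irreducibility theorem for pairs of CM points over abelian extensions. The proofs use the zero-free half-plane for Dirichlet $L$-functions established in a recent preprint of OpenAI.
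\end{abstract}

\maketitle

\section{Introduction}

A correspondence between a modular curve and an abelian variety $A$ turns CM points into algebraic points of $A$. Buium and Poonen~\cite{BP} proved that a subgroup of finite rank contains only finitely many of them. We ask how many it can contain, and we answer this up to a constant factor for all correspondences outside one explicit family.

\subsection{Modular curves}

We work over $\Qbar\subset\C$. A \emph{cover} is a non-constant morphism $j\colon X\to X(1)=\PP^1$ from a smooth connected projective curve. It is a \emph{congruence cover} if $X(N)\to X(1)$ factors through it for some $N$. A point $x\in X(\Qbar)$ is a \emph{CM point} if $j(x)$ is a singular modulus. We then write $D(x)$ for the discriminant of the associated quadratic order.

\begin{definition}
A \emph{correspondence} is a diagram $\corr$ of non-constant morphisms, in which $S=X_1(N)$ for some $N\geq1$, $X$ is a smooth connected projective curve, and $A$ is an abelian variety. It is of \emph{congruence type} if there are a finite morphism of curves $X'\to X$, a congruence cover $S'$ through which $X'\to X(1)$ factors, and an integer $n\geq1$, such that the pullback of $n\Phi$ to $X'$ factors through $S'$.
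\end{definition}

Modular parametrizations are of congruence type, but most correspondences are not. For instance, an elliptic curve that is not isogenous to all of its Galois conjugates is not a quotient of a modular Jacobian~\cite{Ribet}, so it admits no correspondence of congruence type.

Let $\CM$ be the set of CM points of $S$, and let $\hat h$ be the N\'eron--Tate height of a symmetric ample line bundle on $A$. The rank of a subgroup $\Gamma\leq A(\Qbar)$ is $\dim_\Q(\Gamma\otimes\Q)$, and $\Gamma_\epsilon$ denotes the set of sums $\gamma+a$ with $\gamma\in\Gamma$ and $\hat h(a)\leq\epsilon$. By \cite[Theorem~2.5]{BP}, for each $\Gamma$ of finite rank $r$ there is an $\epsilon>0$ such that $\Phi(\Pi^{-1}(\CM))\cap\Gamma_\epsilon$ is finite. Our main result (Theorem~\ref{T:main}) is that
\[
\#\bigl(\Phi(\Pi^{-1}(\CM))\cap\Gamma_\epsilon\bigr)\leq c\,(r+e^{c\epsilon})
\]
for all $\Gamma$ and all $\epsilon$, whenever the correspondence is not of congruence type. For elliptic curves this hypothesis is also necessary (Theorem~\ref{T:congruence}).

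\subsection{Non-congruence covers}

The theory of complex multiplication says that CM points on a congruence cover are defined over class fields. We prove a converse: on any other cover, only finitely many CM points are defined over abelian extensions of number fields of bounded degree (Corollary~\ref{C:converse}). A version for pairs of points (Theorem~\ref{T:hilbert}) shows that the ``non-congruence parts'' of two CM points on $A$ are, as a rule, exactly orthogonal. This is where the linear bound comes from.

\subsection{Previous work}

Besides finiteness, Buium and Poonen obtained the bound $cp^r$ for the CM points that are canonical lifts at a fixed prime $p$ \cite[Section~3]{BP}. Pila and Tsimerman \cite[Corollary~1.4]{PT} bounded the number of all CM points in a finitely generated subgroup of an elliptic curve by a function of its rank. That function is ineffective, and their method does not treat $\Gamma_\epsilon$. Like other statements of Zilber--Pink type, their theorem concerns a fixed number of points at a time. When $\Phi(X)$ is not a translate of an elliptic curve, the theorem of Gao, Ge and K\"uhne~\cite{GGK} gives $c^{r+1}$ for $\epsilon=0$. Rosen--Silverman~\cite{RS} and K\"uhne~\cite{Kuhne} deduced independence of Heegner points from disjointness of class fields, and our deduction of Theorem~\ref{T:main} is in the same spirit. For the analogous finiteness problem with isogeny classes, see~\cite{Baldi}.

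Theorem~\ref{T:hilbert} is a modular counterpart of the irreducibility theorem of Dvornicich and Zannier for roots of unity~\cite{DZ}. Its proof borrows several ideas. The simultaneous use of one Frobenius congruence at all primes above $p$ in an abelian extension is as in~\cite{AD}. Proving irreducibility by an auxiliary construction with $p$-adic series goes back to Sprind\v zuk; see~\cite{Bombieri}. The observation that Hecke translates of a non-congruence function generate very large fields is central in the work of Calegari, Dimitrov and Tang~\cite{CDT}, whose main theorem we also use. Our zero estimate follows Edixhoven~\cite{Ed}.

One input is a recent preprint: by~\cite{OAI}, \emph{no Dirichlet $L$-function vanishes in the half-plane $\operatorname{Re}s>11/12$}. It enters only through Lemma~\ref{L:analytic}, on which all our results except Theorem~\ref{T:congruence}(2) depend. Any fixed zero-free half-plane $\operatorname{Re}s>1-\delta$ would serve equally well.

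\subsection{Structure of the paper}

Section~\ref{S:statements} contains the statements and an outline of the method. Section~\ref{S:fields} proves the results on fields of definition, and Section~\ref{S:bounds} proves the bounds.

\section{Detailed exposition of the results}\label{S:statements}

\subsection{Bounds for CM points}

\begin{theorem}\label{T:main}
Let $\corr$ be a correspondence that is not of congruence type. There is a constant $c$, depending only on the correspondence and on $\hat h$, such that for every subgroup $\Gamma\leq A(\Qbar)$ of finite rank $r$ and every $\epsilon\geq0$,
\[
\#\bigl(\Phi(\Pi^{-1}(\CM))\cap\Gamma_\epsilon\bigr)\leq c\,(r+e^{c\epsilon}).
\]
\end{theorem}

\begin{remark}
Only the constant can be improved. Any $r$ points lie in a group of rank at most $r$. Also, elliptic curves that are $m$-isogenous to a fixed one have $j$-invariants of height $O(\log 2m)$, so already for $\Gamma=0$ the count grows exponentially with $\epsilon$.
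\end{remark}

For the simplest examples the method gives the exact coefficient of $r$.

\begin{corollary}\label{C:weierstrass}
Let $A$ be an elliptic curve $y^2=f(x)$ over $\Qbar$, with $f$ cubic. For each singular modulus $j$ choose a point $P_j=(j,\sqrt{f(j)})$. After finitely many $j$ are discarded, the points $P_j$ have infinite order and are pairwise orthogonal for the N\'eron--Tate pairing. In particular, a subgroup of rank $r$ contains at most $r+O(1)$ of the $P_j$.
\end{corollary}

The remaining correspondences behave differently.

\begin{theorem}\label{T:congruence}
Let $\corr$ be of congruence type.
\begin{enumerate}
\item The set $\Phi(\Pi^{-1}(\CM))\cap\Gamma_\epsilon$ is finite for every $\Gamma$ of finite rank and every $\epsilon\geq0$.
\item If $\dim A=1$, there is a $\delta>0$ such that, for infinitely many $r$, some subgroup of rank at most $r$ contains at least $\delta r(\log\log r)^\delta$ points of $\Phi(\Pi^{-1}(\CM))$.
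\end{enumerate}
\end{theorem}

Thus finiteness for arbitrary $\epsilon$ holds for all correspondences, and for an elliptic curve the count is $O(r+1)$ if and only if the correspondence is not of congruence type. We do not determine the true order of growth in the congruence case. Nor do we treat Shimura curves or subvarieties of $S\times A$ of higher dimension, which are also considered in~\cite{BP}.

\subsection{Fields of definition of CM points}\label{S:setup}

Let $j\colon X\to X(1)$ be a Galois cover of degree $d$. Let $X_c$ be its largest congruence subcover, and put $G=\Gal(X/X_c)$. Choose a map $X(N)\to X_c$ over $X(1)$. Fix a number field $k\supset\Q(\zeta_N)$ over which this map, $X$, $j$ and all automorphisms of the cover are defined.

\begin{theorem}[Hilbert irreducibility for CM points]\label{T:hilbert}
For every $n$ there is a constant $c$ with the following properties. Let $x$ be a CM point of $X$ with $|D(x)|\geq c$, and let $F$ be a number field of degree at most $n$ containing $k$ and $\sqrt{D(x)}$.
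\begin{enumerate}
\item The orbit of $x$ under $\Gal(\Qbar/F^\ab)$ is $Gx$.
\item Let $x'$ be a CM point with $|D(x')|\geq c$ and $\sqrt{D(x')}\in F$. If there is no isogeny of degree at most $c$ between the elliptic curves with invariants $j(x)$ and $j(x')$, then the orbit of $(x,x')$ under $\Gal(\Qbar/F^\ab)$ is $Gx\times Gx'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:converse}
Let $Y\to X(1)$ be a cover, given with a model over a number field, that is not a congruence cover. For each $n$, only finitely many CM points of $Y$ are defined over an abelian extension of a number field of degree at most $n$.
\end{corollary}

\subsection{Strategy of proofs}

Consider a cover $y^2=f(j)$, and suppose that $\theta=\sqrt{f(j)}$ lies in $F^\ab$ for a singular modulus $j$ of large discriminant. Take two small split primes $\ell$ and $p$, and look at the $w^2$ conjugates $\sigma_p^s\sigma_\ell^i\theta$ with $0\leq i,s<w$. Modulo a high power of $p$, they are given by universal rational expressions in the $w$ pairs $(\sigma_\ell^ij,\sigma_\ell^i\theta)$. Because the extension is abelian, the same expressions work at most primes above a given prime $\pp\mid p$ of $F$. There are $2^{w^2}$ multilinear monomials in our conjugates, but their approximations span a space of dimension only $2^{o(w^2)}$. The box principle and the product formula then give an exact linear relation among the monomials.

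For a non-congruence cover no such relation holds between the corresponding algebraic functions, because their Fourier expansions have distinct radii of convergence. So the relation is a nontrivial equation for $j$, of degree smaller than the class number. This is absurd. For a pair of points one obtains instead a plane curve of small degree, and Edixhoven's method shows that it is a modular curve. The argument is then repeated on that curve.

\section{Proofs of the results on fields of definition}\label{S:fields}

\subsection{Review of CM points}\label{S:review}

We use the following facts from \cite[Chapters~5, 10 and~13]{Lang}. Let $E$ have CM by the order of discriminant $D$ in a field $K$. Then $j=j(E)$ is an algebraic integer whose degree is the class number $\cl(D)$, and the points of $X(N)$ above $j$ are defined over $K^\ab$. A prime $p\nmid D$ is unramified in $K(j)$. We call it \emph{split} or \emph{inert} according as $(D/p)=1$ or $-1$. At an inert prime the reduction of $E$ is supersingular. If $p$ is split, then the conjugates of $j$ are pairwise incongruent modulo any prime of $\Qbar$ above $p$, and Frobenius at a prime $\mathfrak q\mid p$ of $K$ sends $j(E)$ to $j(E/E[\mathfrak q])$.

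We write $\mathsf M_m(J,Y)$ for the modular polynomial of level $m$. Kronecker's congruence reads $\mathsf M_p\equiv(J^p-Y)(J-Y^p)\pmod p$. Finally, $h$ is the absolute logarithmic Weil height.

\begin{lemma}\label{L:analytic}
Let $j,j'$ be singular moduli of discriminants $D,D'$, and let $Z=\max(|D|,|D'|)$.
\begin{enumerate}
\item If $Z$ is large and $Y\geq(\log Z)^{25}$, then $(Y,2Y]$ contains at least $Y/(10\log Y)$ primes that are split for both $D$ and $D'$, and at least $Y/(10\log Y)$ primes that are inert for $D$.
\item $|D|^{1/2}/\log|D|\ll\cl(D)\ll|D|^{1/2}\log|D|$.
\item $\log|D|\ll1+h(j)\ll(\log|D|)^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\cite{OAI} and the explicit formula, a non-principal character $\chi$ modulo $Q$ satisfies
\[
\sum_{p\leq Y}\chi(p)\log p\ll Y^{11/12}\log^2(QY).
\]
Part (1) follows on summing $(1+\chi_D(p))(1+\chi_{D'}(p))\log p$ and $(1-\chi_D(p))\log p$. Here $\chi_D\chi_{D'}$ is either non-principal or nonnegative, and the primes dividing $DD'$ contribute $O(\log Z)$. Part (2) follows from the class number formula and \cite[Theorem~11.4]{MV}, since there is no exceptional zero.

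The lower bound in (3) is in \cite[Section~4]{BHK}. For the upper bound, the conjugate of $j$ attached to a reduced form $(a,b,c)$ has $\log^+|j|\ll|D|^{1/2}/a$. Write $a=g^2a_1$ with $a_1$ squarefree, and let $d_2$ be the divisor function. The number of possible $b$ is $O(g\,d_2(a))$. So the sum of $1/a$ over the reduced forms is
\[
\ll\sum_{g\leq|D|}\frac{d_2(g^2)}{g}\sum_{a_1\leq|D|}\frac{d_2(a_1)}{a_1}\ll(\log|D|)^5,
\]
and we conclude by (2).
\end{proof}

We need the following criterion \cite[Theorem~6.1]{Ed}. Let $C\subset\C^2$ be an irreducible curve whose two projections have nonzero degrees $e_1,e_2$. Suppose that $C\subset(T_t\times T_t)C$, where $T_t$ is the Hecke correspondence and $t>1$ is a squarefree product of primes that are at least $\max(5,e_1)$. Then $C$ is the curve $\mathsf M_m=0$ for some $m$.

\begin{lemma}\label{L:AO}
In the notation of Lemma~\ref{L:analytic}, let $Z$ be large and $\Delta\geq(\log Z)^{25}$. Suppose that $\cl(D),\cl(D')>\Delta^{12}$ and that $(j,j')$ is a zero of a nonzero polynomial over $\Q$ of total degree at most $\Delta$. Then $\mathsf M_m(j,j')=0$ for some $m\leq\Delta$.
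\end{lemma}

\begin{proof}
Let $C$ be a geometric component of the zero locus that contains $(j,j')$. It has at most $\Delta$ Galois conjugates. Hence it is not a horizontal or vertical line, and it contains at least $\cl(D)/\Delta>\Delta^{11}$ conjugates of $(j,j')$.

More than $\Delta$ primes $\ell\in(\Delta^2,2\Delta^2]$ are split for both discriminants. Choose a Frobenius element $\sigma_\ell\in\Gal(\Qbar/\Q)$ for each. Then $\sigma_\ell C=\sigma_{\ell'}C$ for some $\ell\neq\ell'$. The element $\sigma_{\ell'}^{-1}\sigma_\ell$ stabilizes $C$, and it moves every singular modulus of discriminant $D$ or $D'$ by a cyclic isogeny of degree $t=\ell\ell'$. So all the conjugates of $(j,j')$ on $C$ lie also on $(T_t\times T_t)C$. The intersection number of these curves in $\PP^1\times\PP^1$ is
\[
2e_1e_2(\ell+1)^2(\ell'+1)^2\leq\Delta^{11}.
\]
Thus $C\subset(T_t\times T_t)C$, and the criterion applies. Finally $m\leq e_1\leq\Delta$.
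\end{proof}

\subsection{Frobenius and multilinear relations}

Fix a number field $k$, an integer $n$, and a polynomial $R\in\OO_k[J,Y]$ that is monic in $Y$ and has nonzero discriminant $\delta(J)$. Fix also $U\in\Z[Y_1,\dots,Y_e,Y_1',\dots,Y_e']$. Constants in this subsection depend only on these data.

Let $j,j'$ be singular moduli with $|D|,|D'|\geq Z^{1/2}$, where $Z=\max(|D|,|D'|)$. Let $F\supset k(\sqrt D,\sqrt{D'})$ have degree at most $n$. Let $\ell\neq p$ be primes that are split for both discriminants, with
\begin{equation}\label{E:range}
(\log Z)^{25}<\ell,p\leq2(\log Z)^{25}.
\end{equation}
Choose primes $\fl,\pp$ of $F$ above them, of norms $L,P$, and Frobenius elements $\sigma_\fl,\sigma_\pp\in\Gal(\Qbar/F)$. Put
\[
w=\lfloor(\log Z)^{1/3}\rfloor,\qquad T=\{L^iP^s: 0\leq i,s<w\},\qquad \sigma_{L^iP^s}=\sigma_\pp^s\sigma_\fl^i .
\]
We call a polynomial \emph{multilinear} if it has degree at most $1$ in each variable.

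\begin{proposition}\label{P:relation}
Let $y_1,\dots,y_e$ be roots of $R(j,Y)$, let $y_1',\dots,y_e'$ be roots of $R(j',Y)$, and put $\theta=U(y_1,\dots,y_e,y_1',\dots,y_e')$. If $\theta\in F^\ab$ and $Z$ is large, then $(\sigma_a\theta)_{a\in T}$ is a zero of a nonzero multilinear polynomial over $\Z$.
\end{proposition}

\begin{proof}
Call a quantity \emph{small} if it is at most $\exp(O(w(\log\log Z)^2))$. Small quantities are $2^{o(w^2)}$. Choose $M=2^\nu$ with $(\log Z)^8\leq M<2(\log Z)^8$, and put
\[
b(J)=(J^{p^2}-J)\,\delta(J).
\]
Since $p$ is large, $b$ is nonzero modulo $\pp$. Let $W$ be the ring of integers of the maximal unramified extension of $F_\pp$, and let $\phi$ be its Frobenius automorphism over $F_\pp$.

\emph{Step 1: good embeddings.}
Let $F_1/F$ be a finite Galois extension containing $j,j'$ and all the $y_\mu,y_\mu'$. Call an $F$-embedding $\iota\colon F_1\to\overline{F_\pp}$ \emph{good} if $\iota b(\sigma_\fl^ij)$ and $\iota b(\sigma_\fl^ij')$ are units for all $i<w$. The conjugates of $j$ have distinct reductions, and so do those of $j'$. Hence the proportion of embeddings that are not good is at most
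\[
wn\deg b\,\bigl(\cl(D)^{-1}+\cl(D')^{-1}\bigr)<\tfrac12 .
\]
By Hensel's lemma, a good embedding sends each $\sigma_\fl^iy_\mu$ and $\sigma_\fl^iy'_\mu$ with $i<w$ into $W$. In particular the abelian extension $F(\theta)/F$ is unramified at $\pp$. Its Frobenius element does not depend on the prime chosen above $\pp$. Therefore, for every good $\iota$,
\begin{equation}\label{E:central}
\iota(\sigma_\pp^s\sigma_\fl^i\theta)=\phi^s\iota(\sigma_\fl^i\theta).
\end{equation}

\emph{Step 2: approximating Frobenius.}
We construct polynomials $G_s\in\OO_k[J,Y,B]$ of small degree, for $s<w$, such that
\begin{equation}\label{E:approx}
\phi^s(z)\equiv G_s\bigl(t,z,b(t)^{-1}\bigr)\pmod{\pp^MW}
\end{equation}
whenever $(t,z)$ is $\iota\sigma_\fl^i(j,y_\mu)$ or $\iota\sigma_\fl^i(j',y_\mu')$, with $\iota$ good and $i<w$.

We use Newton's method in the ring $W/\pp^M$. Suppose that $H(\alpha)=0$ for a polynomial $H$, and that $\alpha_0\equiv\alpha$ and $\beta_0H'(\alpha)\equiv1$ modulo $\pp$. The recursion
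\[
\alpha_{m+1}=\alpha_m-\beta_mH(\alpha_m),\qquad
\beta_{m+1}=\beta_m\bigl(2-\beta_mH'(\alpha_{m+1})\bigr)
\]
doubles the precision of both congruences at each step, so $\alpha_\nu=\alpha$.

The number $t$ is unramified over $\Q_p$. Let $t_0=t,t_1,t_2,\dots$ be its images under the powers of the absolute Frobenius. Then $\mathsf M_p(t_v,t_{v+1})=0$, and modulo $\pp$ we have
\[
t_{v+1}\equiv t^{p^{v+1}},\qquad
\partial_Y\mathsf M_p(t_v,t_{v+1})\equiv(t^{p^2}-t)^{p^v}.
\]
Write $P=p^f$, so that $f\leq n$. Then $R(t_{fs},\phi^sz)=0$, and modulo $\pp$ we have
\[
\phi^sz\equiv z^{P^s},\qquad
\partial_YR(t_{fs},\phi^sz)\equiv\partial_YR(t,z)^{P^s}.
\]
Now $\delta$ lies in the ideal $(R,\partial_YR)$ of $\OO_k[J,Y]$. So all the starting values $\alpha_0,\beta_0$ that we need are universal polynomials in $t,z,b(t)^{-1}$, of degree $p^{O(w)}$. We compute $t_1,\dots,t_{fs}$ and then $\phi^sz$ in succession. This takes $O(\nu w)$ steps, and each step multiplies the largest degree so far by at most $p^{O(1)}$. As $\nu$ and $\log p$ are $O(\log\log Z)$, we obtain \eqref{E:approx} with $G_s$ of small degree.

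For $a=L^iP^s\in T$, define $\theta_a^*\in F_1$ by
\[
\theta_a^*=\sigma_\fl^i\,U\Bigl(\bigl(G_s(j,y_\mu,b(j)^{-1})\bigr)_\mu,\ \bigl(G_s(j',y'_\mu,b(j')^{-1})\bigr)_\mu\Bigr).
\]
By \eqref{E:central} and \eqref{E:approx}, every good $\iota$ satisfies
\begin{equation}\label{E:congruent}
\iota\theta_a^*\in W,\qquad \iota\theta^*_a\equiv\iota\sigma_a\theta\pmod{\pp^MW}.
\end{equation}

\emph{Step 3: a group of small rank.}
Let $\Omega$ be the additive group generated by the $2^{w^2}$ products $\theta_I^*=\prod_{a\in I}\theta_a^*$, for $I\subset T$. We claim that its rank $\rho$ is small.

Multiply all the $\theta^*_I$ by one suitable power, with small exponent, of $\prod_{i<w}b(\sigma_\fl^ij)\,b(\sigma_\fl^ij')$. They become polynomials over $k$, of small total degree, in the $O(w)$ numbers
\[
\sigma_\fl^ij,\quad\sigma_\fl^ij',\quad\sigma_\fl^iy_\mu,\quad\sigma_\fl^iy'_\mu .
\]
Using $R$, reduce the degree in each number of the last two kinds to less than $\deg_YR$. This multiplies the total degree by $O(1)$. Next, $\mathsf M_L(\sigma_\fl^{i-1}j,\sigma_\fl^ij)=0$, where $\mathsf M_L$ is monic in its second variable and has degree at most $2L$ in each variable. For $i=w-1,\dots,1$ in turn, use this relation to make the degree in $\sigma_\fl^ij$ less than $2L$, and do the same for $j'$. Each of these operations multiplies the total degree by at most $2L+1$.

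The degrees in $j$ and $j'$ are still small, and there are at most $L^{O(w)}$ monomials in the other variables. Since $\log L=O(\log\log Z)$, the claim follows.

\emph{Step 4: the box principle.}
There are $2^{2^{w^2}}$ ways to choose a subfamily of the $\theta_I^*$. This exceeds $p^{M\rho}=\#(\Omega/p^M\Omega)$, because $M\rho\log p$ is small. Two subfamilies therefore have congruent sums. So there are $c_I\in\{0,\pm1\}$, not all zero, with $\sum c_I\theta_I^*\in p^M\Omega$. Consider the algebraic integer
\[
\xi=\sum_{I\subset T}c_I\prod_{a\in I}\sigma_a\theta .
\]
By \eqref{E:congruent}, $\iota\xi\in\pp^MW$ for at least half of the embeddings $\iota$. If $\xi\neq0$, taking norms gives $h(\xi)\geq M\log p/(2n)$. On the other hand, Lemma~\ref{L:analytic}(3) gives
\[
h(\xi)\leq w^2\bigl(h(\theta)+\log2\bigr)\ll w^2\bigl(1+h(j)+h(j')\bigr)\ll(\log Z)^7 .
\]
Since $M\geq(\log Z)^8$, we conclude that $\xi=0$.
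\end{proof}

\subsection{Fourier expansions}

Let $\cP=\bigcup_e\Qbar((q^{1/e}))$. It contains the Fourier expansion $j(q)$ and the field $\cM=\bigcup_N\Qbar(X(N))$, which is Galois over $\Qbar(j(q))$. Let $\cH$ denote the upper half plane.

\begin{definition}
The \emph{depth} of $f=\sum c_vq^v\in\cP$ is
\[
\lambda(f)=\sup_\iota\ \limsup_{v\to\infty}\frac{\log^+|\iota c_v|}{v}\in[0,\infty],
\]
where $\iota$ runs over all embeddings of $\Qbar$ into $\C$ and into the fields $\C_p$. For $t\geq0$ let $\cR_t=\{f:\lambda(f)\leq t\}$.
\end{definition}

Thus $f\in\cR_t$ if and only if every $\iota f$ converges for $0<|q|<e^{-t}$. In particular $\cR_t$ is a ring, and we write $\cK_t$ for its fraction field. The ring of analytic functions on a complex or $p$-adic disc is integrally closed, and hence so is $\cR_t$. For $a\in\Q_{>0}$ we have $\lambda(f(q^a))=\lambda(f)/a$.

The unbounded denominators theorem~\cite{CDT} states the following. Let $f\in\Z[[q^{1/e}]]$ be holomorphic on $\cH$, modular of integral weight for a subgroup of finite index in $\mathrm{SL}_2(\Z)$, and meromorphic at the cusps. Then $f$ is modular for a congruence subgroup. Multiplying by a power of the discriminant form, one may allow a pole at $q=0$.

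\begin{lemma}\label{L:depth}
Let $f\in\cP$ be integral over $\Qbar[j(q)]$. Then $\lambda(f)<\infty$, and $\lambda(f)=0$ if and only if $f\in\cM$.
\end{lemma}

\begin{proof}
The coefficients of $f$ lie in a number field $F$. Finiteness of the depth follows from Eisenstein's theorem at the finite places, and from local convergence of algebraic series at the infinite ones. If $f\in\cM$, then $f$ has bounded denominators and all its Galois conjugates converge on $\cH$, so $\lambda(f)=0$.

Conversely, let $\lambda(f)=0$. After multiplying by a positive integer, we may assume that $f$ is integral over $\Z[j(q)]$. At a finite place we then have $|f(q)|\leq|j(q)|^C=|q|^{-C}$ for $0<|q|<1$, with $C$ fixed. Letting $|q|\to1$ in Cauchy's inequality shows that the coefficients of $f$ lie in $\OO_F$.

For $\alpha\in\OO_F$, consider the coefficientwise trace $\operatorname{Tr}_{F/\Q}(\alpha f)$. It has integer coefficients, converges on $\cH$, and is integral over $\Z[j]$. Its translates by $\mathrm{SL}_2(\Z)$ satisfy the same integral equation. So it is invariant under a subgroup of finite index and is meromorphic at the cusps. By~\cite{CDT} it lies in $\cM$. Finally, $f$ is an $F$-linear combination of such traces.
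\end{proof}

Return to the notation of Section~\ref{S:setup}, and assume $G\neq1$. Let $\OO_X$ be the integral closure of $\Qbar[j]$ in $\Qbar(X)$.

\begin{proposition}\label{P:independent}
Let $u\in\OO_X\otimes\OO_X$ be a function that is not invariant under $G\times1$. There are an integer $m_0$ and a finite set $\Lambda\subset\R_{>0}$ with the following property. Let $m>m_0$ be an integer, and let $T$ be a finite set of positive integers for which the sets $a^{-1}\Lambda$, $a\in T$, are pairwise disjoint. For each $a\in T$ let $x_a,x_a'\in X(\cP)$ satisfy
\[
j(x_a)=j(q^a),\qquad j(x'_a)=j(q^{am}).
\]
Then no nonzero multilinear polynomial over $\Qbar$ vanishes at $(u(x_a,x_a'))_{a\in T}$.
\end{proposition}

\begin{proof}
Let $x\in X(\cP)$ be one of the $d$ points with $j(x)=j(q)$. For $t\geq0$ put
\[
\cL_t=\{f\in\Qbar(X):f(x)\in\cK_t\}.
\]
Since $\cR_t$ is integrally closed, $\cL_t$ is the fraction field of $\{f\in\OO_X:\lambda(f(x))\leq t\}$. By Lemma~\ref{L:depth}, $\cL_0=\Qbar(X_c)$. There are only finitely many fields between $\cL_0$ and $\Qbar(X)$, so $\lambda(f(x))$ takes only finitely many values as $f$ ranges over $\OO_X$. Let $\Lambda$ be the set of the positive values, taken over all choices of $x$.

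The group $G_t=\Gal(\Qbar(X)/\cL_t)$ depends only on $x$ and on $\Lambda\cap[0,t]$. It equals $G$ for $t<\min\Lambda$, and it is trivial for $t\geq\max\Lambda$. By Galois theory, the conjugates of $x$ over $\cK_t$ are the points $gx$ with $g\in G_t$.

The equations $u(gx,x')=u(x,x')$, for all $g\in G$, define a proper closed subset $B$ of the irreducible surface $\operatorname{Spec}(\OO_X\otimes\OO_X)$. Choose $m_0\geq\max\Lambda/\min\Lambda$ so large that the image of $B$ in the plane contains no curve $\mathsf M_m=0$ with $m>m_0$.

Now let $j(x)=j(q)$ and $j(x')=j(q^m)$ with $m>m_0$. Then $(x,x')\notin B$. Moreover $f(x')\in\cR_{t_0}$ for all $f\in\OO_X$, where $t_0=\max\Lambda/m<\min\Lambda$. The series $u(x,x')$ is integral over $\cR_0$. Hence, for $t\geq t_0$,
\[
\lambda(u(x,x'))\leq t\quad\Longleftrightarrow\quad u(gx,x')=u(x,x')\ \text{ for all }g\in G_t .
\]
The right side is false for $t=t_0$, is true for $t=\max\Lambda$, and depends only on $\Lambda\cap[0,t]$. Therefore $\lambda(u(x,x'))\in\Lambda$.

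Applying the automorphism $q\mapsto q^a$ of $\cP$, we find that $\lambda(u(x_a,x_a'))\in a^{-1}\Lambda$. So these series have distinct positive depths. List them as $u_1,u_2,\dots$ with depths $t_1<t_2<\cdots$. They are integral over $\cR_0$, so $u_1\notin\Qbar$ and
\[
u_{i+1}\notin\cK_{t_i}\supset\Qbar(u_1,\dots,u_i).
\]
By induction on $i$, the multilinear monomials in $u_1,\dots,u_i$ are linearly independent.
\end{proof}

\subsection{Proofs of the irreducibility statements}

\begin{proof}[Proof of Theorem~\ref{T:hilbert}]
Taking $c$ large, we may assume that none of the CM points considered lies above a branch point. Their images in $X_c$ are defined over $F^\ab$, by Section~\ref{S:review}. So the orbits in question are contained in $Gx$ and $Gx\times Gx'$, and we may assume $G\neq1$.

Choose $y$ integral over $\OO_k[j]$ with $k(X)=k(j,y)$, and let $R\in\OO_k[J,Y]$ be its minimal polynomial. For a subgroup $H\leq G\times G$, consider
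\[
\prod_{(g,g')\in H}\bigl(V-y(gx)-V'y(g'x')\bigr)
\]
as a polynomial in $V,V'$ whose coefficients are functions of $(x,x')$. Its stabilizer in $G\times G$ is $H$. So if $H\not\supset G\times1$, some coefficient $u_H$ is invariant under $H$ but not under $G\times1$. It is an integer polynomial in the functions $y(gx)$ and $y(g'x')$. Fix $\Lambda$ and $m_0$ such that Proposition~\ref{P:independent} holds for each of these finitely many $u_H$. Call two singular moduli \emph{linked} if the corresponding curves admit an isogeny of degree at most $m_0$. Each is linked to at most $m_0^3$ singular moduli.

\emph{Step 1: comparable discriminants.}
Write $j,j',D,D'$ for the invariants of $x,x'$, and $E,E'$ for the elliptic curves. We first prove the conclusion of (2) when $j,j'$ are not linked and $|D|,|D'|\geq Z^{1/2}$, where $Z=\max(|D|,|D'|)$ is large.

The Galois action commutes with $G\times G$, so the orbit of $(x,x')$ is $H\cdot(x,x')$ for a subgroup $H$. Suppose that $H$ is proper. After exchanging $x$ and $x'$ if necessary, $H\not\supset G\times1$. Put $u=u_H$. Then $\theta=u(x,x')$ lies in $F^\ab$. Choose $\ell,p$ as in \eqref{E:range}. Proposition~\ref{P:relation} gives a nonzero multilinear polynomial $Q$ with
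\begin{equation}\label{E:Q}
Q\bigl((u(\sigma_ax,\sigma_ax'))_{a\in T}\bigr)=0 .
\end{equation}
A quotient of two distinct elements of $T$ has numerator or denominator at least $\min(\ell,p)$. So for large $Z$ the sets $a^{-1}\Lambda$ are pairwise disjoint.

Let $\chi(J,J',V)\in k[J,J',V]$ be the characteristic polynomial of $u$ over $k[J,J']$. It is monic of degree $d^2$ in $V$. Introduce variables $J_a,J_a'$ for $a\in T$, and define
\[
\mathcal N=\prod Q\bigl((v_a)_{a\in T}\bigr),
\]
where each $v_a$ runs independently through the $d^2$ roots of $\chi(J_a,J_a',V)$. This is a polynomial over $k$ in the $J_a,J'_a$, of total degree $O(w^2d^{2w^2})$. Put $N=(LP)^w$ and
\[
\Theta(\tau,\tau')=\mathcal N\bigl((j(a\tau),j(a\tau'))_{a\in T}\bigr),
\]
a regular function on $Y_0(N)\times Y_0(N)$ defined over $k$. Proposition~\ref{P:independent}, applied to each factor of $\mathcal N$, shows that
\begin{equation}\label{E:nonzero}
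\Theta(\tau,m\tau)\not\equiv0\qquad\text{for every integer }m>m_0 .
\end{equation}
In particular $\Theta\neq0$.

Let $C\subset E$ be the kernel of the ideal $\operatorname{Norm}_{F/\Q(\sqrt D)}(\fl\pp)^w$, and define $C'\subset E'$ likewise. Both groups are cyclic of order $N$, since $\ell$ and $p$ are split. For $a\in T$, the function $j(a\tau)$ takes the value $\sigma_aj$ at $(E,C)$ and the value $\sigma_aj'$ at $(E',C')$. By \eqref{E:Q}, $\Theta$ vanishes at $((E,C),(E',C'))$.

The norm of $\Theta$ down to $\Q[J,J']$ is therefore a nonzero polynomial vanishing at $(j,j')$. Its degree is at most $N^{O(1)}\deg\mathcal N$. We can bound this by a number
\[
\Delta=\exp(O(w^2))=Z^{o(1)}
\]
with $\Delta\geq(\log Z)^{25}$. Since $\cl(D),\cl(D')\geq Z^{1/5}$, Lemma~\ref{L:AO} provides a cyclic isogeny $\pi\colon E\to E'$ of degree $m\leq\Delta$. As $j,j'$ are not linked, $m>m_0$.

Now repeat the construction with primes $\ell,p$ that do not divide $m$. Lemma~\ref{L:analytic}(1) allows this, because $m$ has $O(w^2)$ prime factors. We keep the same notation for the new objects. The two curves have the same CM field, and $\pi$ commutes with its action and has degree prime to $N$. Hence $\pi(C)=C'$. So the point $(E,C\oplus\ker\pi)$ of $Y_0(mN)$ is a zero of $\Theta(\tau,m\tau)$. By \eqref{E:nonzero}, the norm of this function down to $\Q[J]$ is a nonzero polynomial vanishing at $j$. Its degree is at most $(mN)^{O(1)}\deg\mathcal N=Z^{o(1)}$. This contradicts $\cl(D)\geq Z^{1/5}$.

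\emph{Step 2: part (1).}
If $|D|$ is large, then $\cl(D)>m_0^3$, so there is a CM point $x'$ of discriminant $D$ with $j'$ not linked to $j$. Apply Step 1.

\emph{Step 3: part (2).}
By Step 1 and symmetry, we may assume that $|D'|<|D|^{1/2}$. By part (1), $F^\ab(x)$ and $F^\ab(x')$ are Galois extensions of $F^\ab$ of degree $\#G$. We must show that their intersection $F'$ is $F^\ab$.

The number $j$ has at least $\cl(D)/(nd\cl(D'))$ conjugates over $F(x')$. By Lemma~\ref{L:analytic}(2) this exceeds $m_0^3$. So there is a $\sigma\in\Gal(\Qbar/F(x'))$ such that $\sigma j$ is not linked to $j$. This $\sigma$ preserves $F^\ab$ and fixes every point of $Gx'$. It therefore centralizes $\Gal(F^\ab(x')/F^\ab)$, which acts faithfully on $Gx'$, and so it preserves every intermediate field. Hence
\[
F'=\sigma F'\subset F^\ab(x)\cap F^\ab(\sigma x).
\]
By Step 1, applied to $(x,\sigma x)$, the right side is $F^\ab$.
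\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:converse}]
Write $Y=X/H$, where $X\to X(1)$ is the Galois closure, and enlarge $k$ so that $X\to Y$ is defined over it. Since $Y$ is not a congruence cover, $G\not\subset H$. Suppose that the image of a CM point $x\in X$ is defined over an abelian extension of a field $F_0$ of degree at most $n$. Then it is defined over $F^\ab$, where $F=F_0k(\sqrt{D(x)})$ has bounded degree. If $|D(x)|$ is large, Theorem~\ref{T:hilbert}(1) gives $Gx\subset Hx$. This is impossible unless $j(x)$ is a branch point.
\end{proof}

\section{Proofs of the bounds}\label{S:bounds}

We give $A(\Qbar)\otimes\R$ the inner product with $\|P\|^2=\hat h(P)$. It is invariant under $\Gal(\Qbar/k)$ if $A$ and the line bundle are defined over $k$.

\subsection{Proofs using orthogonality}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Replacing $X$ by its Galois closure over $X(1)$ changes neither the hypothesis nor the set to be counted. We use the notation of Section~\ref{S:setup}, with $k$ so large that $A$, $\Phi$ and the line bundle are defined over it. For a CM point $x$ put
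\[
P_x=\Phi(x),\qquad Q_x=P_x-\frac1{\#G}\sum_{g\in G}P_{gx}\ \in A(\Qbar)\otimes\R .
\]
Note that $\sum_gQ_{gx}=0$. Let $c_0$ be the constant of Theorem~\ref{T:hilbert} for $n=4[k:\Q]$, and let $|D(x)|,|D(x')|\geq c_0$. Take $F=k(\sqrt{D(x)},\sqrt{D(x')})$ and average over $\Gal(\Qbar/F^\ab)$. The vector $P_x-Q_x$ is fixed and $Q_x$ has average zero, so
\begin{equation}\label{E:self}
\langle P_x,Q_x\rangle=\|Q_x\|^2 .
\end{equation}
If the two elliptic curves admit no isogeny of degree at most $c_0$, then also
\begin{equation}\label{E:orth}
\langle Q_x,Q_{x'}\rangle=\frac1{(\#G)^2}\sum_{g,g'}\langle Q_{gx},Q_{g'x'}\rangle=0 .
\end{equation}

The morphism $(\#G)\Phi-\sum_g\Phi\circ g$ is not constant, for otherwise $(\#G)\Phi$ would factor through $X_c$. Comparison of heights on the curve $X$ therefore gives
\[
h(j(x))\ll1+\|Q_x\|^2,\qquad \|P_x\|^2\ll1+h(j(x)).
\]
By Lemma~\ref{L:analytic}(3), there are constants $c_1,c_2$ such that $|D(x)|\geq e^{c_1(1+\epsilon)}$ implies
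\[
|D(x)|\geq c_0,\qquad\|Q_x\|^2>4\epsilon,\qquad\|P_x\|\leq c_2\|Q_x\| .
\]
The CM points of smaller discriminant number $O(e^{2c_1(1+\epsilon)})$.

Let $\Sigma$ be a finite set of CM points with $|D(x)|\geq e^{c_1(1+\epsilon)}$ and $P_x\in\Gamma_\epsilon$. Each is related to at most $dc_0^3$ points of $\Sigma$ by isogenies of degree at most $c_0$. So by \eqref{E:orth} there is a subset $\Sigma'$, with $\#\Sigma'\geq\#\Sigma/(dc_0^3)$, for which the vectors $e_x=Q_x/\|Q_x\|$ are orthonormal.

Choose $\gamma_x\in\Gamma$ with $\|P_x-\gamma_x\|^2\leq\epsilon$. By \eqref{E:self},
\[
\langle\gamma_x,e_x\rangle\geq\tfrac12\|Q_x\|,\qquad\text{while}\qquad\|\gamma_x\|\leq(c_2+\tfrac12)\|Q_x\| .
\]
Hence the orthogonal projection of $e_x$ to $\Gamma\otimes\R$ has length at least $1/(2c_2+1)$. Let $v_1,\dots,v_r$ be an orthonormal basis of $\Gamma\otimes\R$. Bessel's inequality gives
\[
\frac{\#\Sigma'}{(2c_2+1)^2}\leq\sum_{i=1}^r\sum_{x\in\Sigma'}\langle v_i,e_x\rangle^2\leq r .
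\]
Thus $\#\Sigma=O(r)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:weierstrass}]
Let $\mathcal Z\subset\cH$ be the set of zeros of odd order of $f(j(\tau))$. It is nonempty, since $f$ has a root other than $1728$. So the double cover $A\to X(1)$ given by the first coordinate is not a congruence cover. In the previous proof take $X=A$ and $\Phi=\mathrm{id}$. Then $G=\{\pm1\}$ and $Q_x=P_x$. Thus, apart from finitely many $j$, the points $P_j$ have positive height, and $P_j\perp P_{j'}$ for $j\neq j'$ unless $\mathsf M_m(j,j')=0$ for some $m$ with $1<m\leq c_0$.

Fix such an $m$. The imaginary parts of the points of $\mathcal Z$ are bounded above, so $\mathcal Z\neq m^{-1}\mathcal Z$. Hence $f(j(\tau))f(j(m\tau))$ has a zero of odd order in $\cH$. Its square root therefore defines a double cover of $X_0(m)$ that is not a congruence cover. By Corollary~\ref{C:converse}, for all but finitely many pairs of singular moduli with $\mathsf M_m(j,j')=0$, the number $f(j)f(j')$ is not a square in $k(\sqrt D)^\ab$, where $D$ is the discriminant of $j$. Some automorphism over this field then fixes one of $P_j,P_{j'}$ and negates the other. So these two points are orthogonal.
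\end{proof}

\subsection{Proofs for correspondences of congruence type}

The first part of Theorem~\ref{T:congruence} uses a box principle at many primes, in the manner of~\cite{BZ}. The second uses the Hecke relations, as they appear in~\cite{BP}.

\begin{proof}[Proof of Theorem~\ref{T:congruence}(1)]
Choose a number field $k$ over which the correspondence and the line bundle are defined, and such that $\Gamma\otimes\Q\subset A(k)\otimes\Q$. Constants may depend on $k$. Let $x$ be a CM point of large discriminant $D$ with $\Phi(x)\in\Gamma_\epsilon$, and let $x_1,\dots,x_n$ be its conjugates over $k$. Then $n\gg\cl(D)$, and the points $P_{ab}=\Phi(x_a)-\Phi(x_b)$ satisfy $\hat h(P_{ab})\leq4\epsilon$.

Embed $A$ in projective space, by a multiple of the line bundle, with the origin at $(1:0:\cdots:0)$. For a nonzero point $P$ over a number field $F$, the product formula gives
\begin{equation}\label{E:liouville}
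1+\hat h(P)\gg\frac1{[F:\Q]}\sum_{\mathfrak P:\ P\equiv0\ (\mathfrak P)}\log\operatorname{Norm}\mathfrak P .
\end{equation}
Let $p$ be inert, with $(\log|D|)^{25}<p\leq|D|^{1/4}$. The correspondence has good reduction at $p$, and there are at most $p$ supersingular invariants. So, modulo any prime of $\Qbar$ above $p$, the $x_a$ fall into $O(p)$ classes. Hence for $\gg n^2/p$ pairs $(a,b)$ the point $P_{ab}$ is nonzero and reduces to zero. The ramification indices of $p$ in $k(x_a,x_b)$ are bounded. Averaging \eqref{E:liouville} over the pairs and using Lemma~\ref{L:analytic}(1), we obtain
\[
1+\epsilon\gg\sum_p\frac{\log p}p\gg\log|D| .
\]
So $D$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:congruence}(2)]
The map $\tau\mapsto N\tau$ induces a morphism $X_1(N^2)\to X(N)$ that preserves CM points. By the definition of congruence type, there are therefore integers $M,n$ and a non-constant morphism $\Psi\colon X_1(M)\to A$ sending CM points into $n\,\Phi(\Pi^{-1}(\CM))$. A subgroup and its preimage under multiplication by $n$ have the same rank, so it suffices to treat $\Psi$. Let $\Gamma_0$ be the group generated by the images of the cusps.

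Let $\Psi$ be defined over a number field $k\supset\Q(\zeta_M)$. Let $\mathcal S$ be the set of primes that split completely in $k$ and lie below primes of good reduction only. It has a positive density $\delta_0$. For $p\in\mathcal S$, the Eichler--Shimura relation says that $T_p$ reduces to the sum of Frobenius and Verschiebung on $J_1(M)$. The reduction of $\Psi_*\colon J_1(M)\to A$ is defined over $\mathbf F_p$, so it commutes with both. Hence $\Psi_*T_p=a_p\Psi_*$ for an integer $a_p$. It follows that
\begin{equation}\label{E:hecke}
\sum_{z'\in T_pz}\Psi(z')-a_p\Psi(z)\in\Gamma_0\qquad\text{for all }z\in X_1(M)(\Qbar).
\end{equation}

Let $B$ be the product of the primes $p\leq Y$ in $\mathcal S$. Choose a CM point $(E,\alpha)$ of $X_1(M)$ with $|D|>4B^2$. The curve $E$ has $\prod_{p\mid B}(p+2)$ subgroups $C$ of order dividing $B$. The quotients $E/C$ are pairwise non-isomorphic, because every endomorphism of $E$ of degree at most $B^2$ is an integer. With their induced level structures, they give at least $\prod_{p\mid B}(p+2)/\deg\Psi$ distinct points of $A$.

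The $\Q$-vector space with basis these subgroups is $\bigotimes_{p\mid B}\Q^{p+2}$. By \eqref{E:hecke}, its natural map to $(A(\Qbar)/\Gamma_0)\otimes\Q$ factors through a tensor product of quotients of dimensions $p+1$. So our points generate a group of rank at most
\[
r=\prod_{p\mid B}(p+1)+\operatorname{rank}\Gamma_0 .
\]
Finally $\log r\ll Y$, and by the Chebotarev density theorem
\[
\prod_{p\mid B}\frac{p+2}{p+1}\gg(\log Y)^{\delta_0}\gg(\log\log r)^{\delta_0}.
\]
Letting $Y\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} Amoroso, F., Dvornicich, R.: A lower bound for the height in abelian extensions, J. Number Theory {\bf 80} (2000), 260--272.

\bibitem{Baldi} Baldi, G.: On a conjecture of Buium and Poonen, Ann. Inst. Fourier {\bf 70} (2020); arXiv:1803.04946.

\bibitem{BHK} Bilu, Yu., Habegger, P., K\"uhne, L.: No singular modulus is a unit, Int. Math. Res. Not. {\bf 2020}, no.~24, 10005--10041.

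\bibitem{Bombieri} Bombieri, E.: On Weil's ``th\'eor\`eme de d\'ecomposition'', Amer. J. Math. {\bf 105} (1983), 295--308.

\bibitem{BZ} Bombieri, E., Zannier, U.: A note on heights in certain infinite extensions of $\Q$, Rend. Lincei Mat. Appl. {\bf 12} (2001), 5--14.

\bibitem{BP} Buium, A., Poonen, B.: Relations among modular points on elliptic curves, arXiv:0706.0566 (2007).

\bibitem{CDT} Calegari, F., Dimitrov, V., Tang, Y.: The unbounded denominators conjecture, J. Amer. Math. Soc. {\bf 38} (2025), 627--702.

\bibitem{DZ} Dvornicich, R., Zannier, U.: Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps), Duke Math. J. {\bf 139} (2007), 527--554.

\bibitem{Ed} Edixhoven, B.: Special points on the product of two modular curves, Compositio Math. {\bf 114} (1998), 315--328.

\bibitem{GGK} Gao, Z., Ge, T., K\"uhne, L.: The uniform Mordell--Lang conjecture, arXiv:2105.15085.

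\bibitem{Kuhne} K\"uhne, L.: Intersections of class fields, Acta Arith. {\bf 198} (2021), 109--127.

\bibitem{Lang} Lang, S.: Elliptic functions, 2nd ed., GTM 112, Springer, 1987.

\bibitem{MV} Montgomery, H. L., Vaughan, R. C.: Multiplicative number theory I. Classical theory, Cambridge Univ. Press, 2007.

\bibitem{OAI} OpenAI: The quasi-Riemann hypothesis (alternate $11/12$ proof), preprint, October 5, 2026, available at {\tt github.com/openai/math}.

\bibitem{PT} Pila, J., Tsimerman, J.: Independence of CM points in elliptic curves, J. Eur. Math. Soc. {\bf 24} (2022); arXiv:1907.02737.

\bibitem{Ribet} Ribet, K.: Abelian varieties over $\Q$ and modular forms. In: Modular curves and abelian varieties, Progr. Math. {\bf 224}, Birkh\"auser, 2004, 241--261.

\bibitem{RS} Rosen, M., Silverman, J. H.: On the independence of Heegner points associated to distinct quadratic imaginary fields, J. Number Theory {\bf 127} (2007), 10--36.

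\end{thebibliography}

\end{document}
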